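\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof for $(p,q)$-elliptic systems]{A short proof of existence and higher differentiability for $(p,q)$-elliptic systems in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bul\'{\i}\v{c}ek, Cupini, Stroffolini and Verde on non-variational elliptic systems with $(p,q)$-growth. The gap conditions $q<p\frac{n+2}{n}$ and $q<p+2$ both come from one $W^{1,1}$ estimate. The a priori $W^{1,2}$ assumption is removed, so that existence follows by applying the regularity theorem, unchanged, to a perturbed system.
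\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, and let $A=(A_i^\alpha):\R^{nN}\to\R^{nN}$ be locally Lipschitz. We study maps $u:\Omega\to\R^N$ solving
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\operatorname{div}A(Du)=0&\text{in }\Omega,\\
u=u_0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Write $\jb{\xi}:=(1+|\xi|^2)^{1/2}$. Throughout, $1<p\le q<\infty$ and $m,M>0$ are fixed. For all $\lambda\in\R^{nN}$, all indices and almost all $\xi\in\R^{nN}$ we require
\begin{align}
DA(\xi)\lambda\cdot\lambda&\ge m\jb{\xi}^{p-2}|\lambda|^2,\label{ell}\\
\Big|\frac{\partial A_i^\alpha}{\partial\xi_j^\beta}(\xi)\Big|&\le M\jb{\xi}^{q-2},\label{gro}\\
\Big|\frac{\partial A_i^\alpha}{\partial\xi_j^\beta}(\xi)-\frac{\partial A_j^\beta}{\partial\xi_i^\alpha}(\xi)\Big|&\le M\jb{\xi}^{\frac{p+q-4}{2}}.\label{skew}
\end{align}
The last condition, which goes back to Marcellini \cite{Mar91}, is a substitute for variational structure.

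A \emph{local solution} is a map $u\in W^{1,q}_\loc(\Omega;\R^N)$ such that
\begin{equation}\label{weak}
\int_\Omega A(Du)\cdot D\varphi\,dx=0
\end{equation}
for all $\varphi\in W^{1,q}(\Omega;\R^N)$ with compact support in $\Omega$. A \emph{weak solution} of \eqref{dir} is a local solution with $u-u_0\in W_0^{1,p}(\Omega;\R^N)$.

Our purpose is to give a simpler proof of the three theorems of Bul\'{\i}\v{c}ek, Cupini, Stroffolini and Verde \cite{BCSV}. We state them in the slightly stronger form that the proof yields. Set $V(\xi):=\jb{\xi}^{\frac{p-2}{2}}\xi$ and $\Lambda:=nNM$. The first theorem needs no bound on the gap between $p$ and $q$.

\begin{theorem}\label{T1}
Assume \eqref{ell}--\eqref{skew}. Every local solution $u$ belongs to $W^{2,\min\{p,2\}}_\loc(\Omega;\R^N)$, and for all $\eta\in C_c^\infty(\Omega)$,
\begin{align}
\int_\Omega\jb{Du}^{p-2}|D^2u|^2\eta^2\,dx&\le c_0\int_\Omega\jb{Du}^q|D\eta|^2\,dx,\label{cac}\\
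\int_\Omega|DV(Du)|^2\eta^2\,dx&\le c_0\max\{1,\tfrac{p^2}{4}\}\int_\Omega\jb{Du}^q|D\eta|^2\,dx,\label{cacV}
\end{align}
where $c_0=32\Lambda/m+8\Lambda^2/m^2$.
\end{theorem}

Under a gap condition, the right-hand sides are controlled by weaker norms of $u$. This is the main theorem.

\begin{theorem}\label{T2}
Assume \eqref{ell}--\eqref{skew}, let $u$ be a local solution, and suppose that one of the following holds.
\begin{itemize}
\item[i)] $q<p\frac{n+2}{n}$ and $Du\in L^p(\Omega)$. In this case put $\delta:=\frac pn$ and $L:=\|Du\|_{L^p(\Omega)}^{p/n}$.
\item[ii)] $q<p+2$ and $u\in L^\infty(\Omega)$. In this case put $\delta:=1$ and $L:=\|u\|_{L^\infty(\Omega)}$.
\end{itemize}
Then for every open $\Omega'\Subset\Omega$,
\begin{equation}\label{main}
\int_{\Omega'}\Big(\jb{Du}^q+|DV(Du)|^2+\jb{Du}^{p-2}|D^2u|^2\Big)dx\le C(1+L)^{\frac{2q}{p+2\delta-q}},
\end{equation}
with $C=C(\Omega',\Omega,n,N,p,q,m,M)$.
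\end{theorem}

Since $|V(\xi)|^{2q/p}\le\jb{\xi}^q$, the estimate also bounds $\int_{\Omega'}|V(Du)|^{2q/p}\,dx$. Moreover $V(Du)\in W^{1,2}_\loc$, so Sobolev's embedding gives $Du\in L^{p2^*/2}_\loc$. Here $2^*=\frac{2n}{n-2}$ if $n\ge3$, and $2^*$ is any finite exponent otherwise.

The third theorem concerns existence. Let $T_\ell$ truncate each component of a vector at the levels $\pm\ell$. As $\partial\Omega$ is arbitrary, we understand $u_0\in L^\infty(\partial\Omega;\R^N)$ in the usual Sobolev sense: $u_0-T_\ell(u_0)\in W^{1,p}_0(\Omega;\R^N)$ for some $\ell>0$. On a Lipschitz domain this says that the trace of $u_0$ is bounded.

\begin{theorem}\label{T3}
Assume \eqref{ell}--\eqref{skew}, and let $u_0\in W^{1,r}(\Omega;\R^N)$ with $r:=\frac{p(q-1)}{p-1}$. Problem \eqref{dir} has a weak solution in each of the following cases.
\begin{itemize}
\item[i)] $q<p\frac{n+2}{n}$.
\item[ii)] $q<p+2$, $u_0\in L^\infty(\partial\Omega;\R^N)$, and
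\begin{equation}\label{sign}
\sum_{i=1}^nA_i^\alpha(\xi)\xi_i^\alpha\ge0\qquad\text{for all }\xi\in\R^{nN},\ \alpha=1,\dots,N.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{BCSV} it is assumed in addition that $u\in W^{1,2}_\loc$ in the first two theorems, that $u_0\in W^{1,2}$ in the third, and that $p<n$ in both cases ii). The bound in Theorem~\ref{T2}~ii) there also depends on $\|Du\|_{L^p}$.

Regularity theory under $(p,q)$-growth began with Marcellini \cite{Mar89,Mar91}. For vectorial minimizers, see Esposito, Leonetti and Mingione \cite{ELM}. Carozza, Kristensen and Passarelli di Napoli \cite{CKP} treated bounded minimizers for $q<p+2$ by a Gagliardo--Nirenberg inequality. Sch\"affner \cite{Sch} reached $q/p<1+\frac2{n-1}$ for minimizers with $p\ge2$ and $n\ge3$, by optimizing the cut-off function; we do not pursue this larger range. Existence for $x$-dependent operators is studied in \cite{CLM} for $p\ge2$ and in \cite{MP} for $p\le2$, under more restrictive gap conditions.

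We keep the usual order of steps, which is also that of \cite{BCSV}: difference quotients, higher integrability, approximation. Two observations remove most of the work.

First, the field $\jb{Du}^{\frac{p+q}2-1}Du$ lies in $W^{1,1}_\loc$, with a bound that is linear in $\int\jb{Du}^q$. Pairing it with $|Du|^{p/n}$ gives case i) of Theorem~\ref{T2}, and pairing it with $Du$ gives case ii). This replaces two separate interpolation arguments, together with their three interpolation parameters, the special choice of $2^*$ for $n=2$, and the splitting at $q=p+1$. Applying the $W^{1,1}$ Sobolev inequality to a power of a function is a classical device \cite{Nir}, and integration by parts against a bounded solution is used in \cite{CKP,BCSV}. The gain here comes from the exponent $\frac{p+q}2$, which serves both cases and requires no truncation.

Second, we compare three translates of $u$ instead of two. Intermediate translates were used by Diening and Ettwein \cite{DE} to treat sub- and superquadratic uniformly elliptic systems together. Combined with the cocoercivity inequality \eqref{coco}, they give Theorem~\ref{T1} without the $W^{1,2}$ assumption. In \cite{BCSV} that assumption leads to a perturbation of growth $\max\{q,2\}$, for which the second order estimates have to be redone. We can use the standard perturbation of growth $q$ (see e.g.\ \cite{MP}), to which Theorem~\ref{T2} applies as it stands.

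Section~\ref{S2} collects the pointwise inequalities. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}. We use only textbook facts on Sobolev spaces and the Browder--Minty theorem.

\section{Algebraic inequalities}\label{S2}

For $a>0$ let $\Phi_a(\xi):=\jb{\xi}^{a-1}\xi$, so that $V=\Phi_{p/2}$. The matrix $D\Phi_a(\xi)=\jb{\xi}^{a-1}\big(I+(a-1)\jb{\xi}^{-2}\xi\otimes\xi\big)$ is symmetric, and
\begin{equation}\label{Phi}
\min\{1,a\}\jb{\xi}^{a-1}I\le D\Phi_a(\xi)\le\max\{1,a\}\jb{\xi}^{a-1}I.
\end{equation}
With $\nu:=\min\{p,2\}$, distinguishing $|\lambda|\le\jb{z}$ from $|\lambda|>\jb{z}$ gives
\begin{equation}\label{nu}
|\lambda|^\nu\le\jb{z}^{p-2}|\lambda|^2+\jb{z}^p\qquad\text{for all vectors }\lambda,z.
\end{equation}
Next, define the continuous symmetric functions
\[
E(\xi,\zeta):=(A(\xi)-A(\zeta))\cdot(\xi-\zeta),\qquad
J_a(\xi,\zeta):=\int_0^1\jb{\zeta+t(\xi-\zeta)}^{a-2}\,dt.
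\]

\begin{lemma}\label{L}
Assume \eqref{ell}--\eqref{skew} and let $K:=2\Lambda+\Lambda^2/(2m)$. There are constants $c,C>0$ such that for all $\xi,\zeta\in\R^{nN}$,
\begin{gather}
E(\xi,\zeta)\ge mJ_p(\xi,\zeta)|\xi-\zeta|^2,\label{mono}\\
|A(\xi)-A(\zeta)|^2\le KJ_q(\xi,\zeta)E(\xi,\zeta),\label{coco}\\
|\zeta|J_q(\xi,\zeta)\le C(\jb{\xi}+\jb{\zeta})^{q-1},\qquad|A(\zeta)|\le C\jb{\zeta}^{q-1},\label{size}\\
A(\xi)\cdot(\xi-\zeta)\ge c|\xi-\zeta|^p-C\jb{\zeta}^r,\qquad r=\tfrac{p(q-1)}{p-1}.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Put $\lambda:=\xi-\zeta$ and $z_t:=\zeta+t\lambda$. By continuity it suffices to treat almost every pair $(\xi,\zeta)$. By the theorems of Rademacher and Fubini we may thus assume that \eqref{ell}--\eqref{skew} hold at almost every $z_t$ and that
\[
A(\xi)-A(\zeta)=\int_0^1DA(z_t)\lambda\,dt,\qquad E(\xi,\zeta)=\int_0^1DA(z_t)\lambda\cdot\lambda\,dt.
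\]
Now \eqref{mono} follows from \eqref{ell}. Split $DA(z)=S+W$ into its symmetric and skew parts. Then $0\le S\le\Lambda\jb{z}^{q-2}I$ and $\|W\|\le\frac\Lambda2\jb{z}^{(p+q-4)/2}$, so by \eqref{ell},
\[
|DA(z)\lambda|^2\le2\Lambda\jb{z}^{q-2}S\lambda\cdot\lambda+\tfrac12\Lambda^2\jb{z}^{p+q-4}|\lambda|^2\le K\jb{z}^{q-2}DA(z)\lambda\cdot\lambda.
\]
The Cauchy--Schwarz inequality in $t$ gives \eqref{coco}.

The first bound in \eqref{size} is clear for $q\ge2$. For $q<2$, note that $|z_t|\ge(|\xi|+|\zeta|)|t-t_0|$ with $t_0=|\zeta|/(|\xi|+|\zeta|)$, whence $J_q\le\frac2{q-1}(|\xi|+|\zeta|)^{q-2}$. The second bound follows because $|A(\zeta)-A(0)|\le\Lambda|\zeta|J_q(0,\zeta)$.

If $|\lambda|\ge4\jb{\zeta}$, then $|\lambda|/4\le\jb{z_t}\le2|\lambda|$ for $t\in[\frac12,1]$, and \eqref{mono} gives $E\ge c|\lambda|^p$. Since $E\ge0$, we have $E\ge c|\lambda|^p-C\jb{\zeta}^p$ in all cases. Finally $|A(\zeta)\cdot\lambda|\le\frac c2|\lambda|^p+C\jb{\zeta}^r$ by Young's inequality, and $r\ge q\ge p$. This proves \eqref{coer}.
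\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Fix $\eta\in C_c^\infty(\Omega)$, a coordinate vector $e_k$, and $0<h<\operatorname{dist}(\operatorname{supp}\eta,\partial\Omega)$. For $t\in[0,h]$ write $u_t(x):=u(x+te_k)$ and $U_t:=Du_t$. Let $G(\xi,\zeta):=J_q(\xi,\zeta)|\zeta e_k|^2$ and
\[
X(h):=\sup_{s,t\in[0,h]}\int\eta^2E(U_t,U_s)\,dx,\qquad
Y(h):=\sup_{s,t\in[0,h]}\int|D\eta|^2G(U_t,U_s)\,dx.
\]
By \eqref{size}, the continuous functions $E$ and $G$ are bounded by $C(\jb{\xi}+\jb{\zeta})^q$. Hence $X(h)$ and $Y(h)$ are finite. As translations are continuous in $L^q$, it also follows that
\begin{equation}\label{Y}
\lim_{h\to0}Y(h)=\int|D\eta|^2G(Du,Du)\,dx=\int|D\eta|^2\jb{Du}^{q-2}|u_{x_k}|^2\,dx.
\end{equation}

Let $0\le s\le t\le h$. Both $u_t$ and $u_s$ solve the system near $\operatorname{supp}\eta$. Test both equations with $\eta^2(u_t-u_s)$ and subtract. Since $u_t-u_s=\int_s^tU_\rho e_k\,d\rho$, we get
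\[
\int\eta^2E(U_t,U_s)\,dx\le2\int_s^t\!\!\int|\eta||D\eta|\,|A(U_t)-A(U_s)|\,|U_\rho e_k|\,dx\,d\rho.
\]
Add and subtract $A(U_\rho)$ and use \eqref{coco}:
\[
|A(U_t)-A(U_s)|\,|U_\rho e_k|\le\sum_{\sigma=s,t}\big(K\,E(U_\sigma,U_\rho)\,G(U_\sigma,U_\rho)\big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $x$ now gives $X(h)\le4h\sqrt{KX(h)Y(h)}$, that is, $X(h)\le16Kh^2Y(h)$. By \eqref{mono}, and since $c_0=16K/m$,
\begin{equation}\label{dq}
\int\eta^2J_p(U_h,U_0)\Big|\frac{U_h-U_0}h\Big|^2dx\le c_0Y(h).
\end{equation}

Average \eqref{nu} over the points $z$ of the segment from $U_0$ to $U_h$. Together with \eqref{dq}, this shows that $(U_h-U_0)/h$ stays bounded in $L^\nu_\loc$ as $h\to0$. As $\nu>1$ and $k$ is arbitrary, $u\in W^{2,\nu}_\loc$. Along a sequence $h\to0$ we therefore have $(U_h-U_0)/h\to Du_{x_k}$ and $U_h\to Du$ almost everywhere. Fatou's lemma in \eqref{dq}, the limit \eqref{Y} and summation over $k$ give \eqref{cac}.

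Recall the chain rule, which follows from absolute continuity on almost every line: if $\Phi\in C^1$, $v\in W^{1,1}_\loc$, and both $\Phi(v)$ and $D\Phi(v)Dv$ are locally integrable, then $\Phi(v)\in W^{1,1}_\loc$ with gradient $D\Phi(v)Dv$. Applied to $V=\Phi_{p/2}$ and $v=Du$, it gives \eqref{cacV} by \eqref{Phi} and \eqref{cac}.\qed

\begin{remark}
The statement in \cite{BCSV} lists only $m$ and $M$ in the constant, while the proof there lets it depend on $n,N,p,q$ too. With the entrywise bound \eqref{gro}, some dependence on the dimension is unavoidable. Take $N=1$, $p=q=2$ and $A_i(\xi)=\xi_i+\sum_j\xi_j$, so that $m=1$ and $M=2$. In rotated coordinates $y$, the function $u=e^{\kappa y_1}\cos(\kappa\sqrt{n+1}\,y_2)$ is a solution. Choose $\eta=e^{-\kappa y_1}\psi$ with $0\ne\psi\in C_c^\infty(\{y_1>0\})$. As $\kappa\to\infty$, the ratio of the two integrals in \eqref{cac} tends to $n+2$.
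\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{S4}

In this section $C$ depends only on $\Omega',\Omega,n,N,p,q,m,M$. Put
\[
w:=\jb{Du},\qquad b:=\frac{p+q}2,\qquad s:=b+\delta.
\]
In both cases the gap condition reads $q<p+2\delta$, that is, $s>q$. Choose $\phi\in C_c^\infty(\Omega;[0,1])$ with $\phi=1$ on $\Omega'$, and an integer $\gamma\ge s/(s-q)$. Then $\eta:=\phi^\gamma$ satisfies
\begin{equation}\label{cut}
\eta^2+|D\eta|^2\le C\phi^{2\gamma-2}\le C\eta^{2q/s}.
\end{equation}
By Theorem~\ref{T1}, the left-hand side of \eqref{main} is at most $CR$, where
\[
R:=\int_\Omega w^q\big(\eta^2+|D\eta|^2\big)\,dx<\infty.
\]
So it suffices to bound $R$.

Consider the field $F:=\eta^2\Phi_b(Du)=\eta^2w^{b-1}Du$. We have $w^b\le w^q$ and
\[
w^{b-1}|D^2u|=w^{\frac{p-2}2}|D^2u|\cdot w^{\frac q2}\le w^{p-2}|D^2u|^2+w^q.
\]
Hence \eqref{cac} and the chain rule show that $F\in W^{1,1}$, with compact support in $\Omega$, and
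\[
\|DF\|_{L^1}\le\int_\Omega\big(2\eta|D\eta|w^b+b\,\eta^2w^{b-1}|D^2u|\big)\,dx\le CR.
\]
We claim that
\begin{equation}\label{pair}
\int_\Omega|F|\,|Du|^\delta\,dx\le CL\|DF\|_{L^1}.
\end{equation}

In case i), H\"older's inequality bounds the integral by $\|F\|_{L^{n/(n-1)}}\|Du\|_{L^p}^{p/n}$, and Sobolev's inequality gives $\|F\|_{L^{n/(n-1)}}\le C\|DF\|_{L^1}$.

In case ii), $F$ is a nonnegative multiple of $Du$, so
\[
\int_\Omega|F||Du|\,dx=\int_\Omega F\cdot Du\,dx=-\int_\Omega u\cdot\operatorname{div}F\,dx\le C\|u\|_{L^\infty}\|DF\|_{L^1}.
\]
To justify this, integrate each term $F_i^\alpha u^\alpha_{x_i}$ by parts on almost every line parallel to $e_i$, where both $F_i^\alpha$ and $u^\alpha$ are locally absolutely continuous. Each term is nonnegative, so Tonelli's theorem applies. This proves \eqref{pair}.

Distinguishing $|Du|\le1$ from $|Du|>1$, we see that $\eta^2w^s\le C(\eta^2+|F||Du|^\delta)$. Therefore $\int_\Omega\eta^2w^s\,dx\le C(1+L)R$ by \eqref{pair}. Now \eqref{cut} and H\"older's inequality give
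\[
R\le C\int_\Omega(\eta^2w^s)^{q/s}\,dx\le C\big((1+L)R\big)^{q/s}.
\]
Since $R<\infty$ and $q<s$, we conclude that $R\le C(1+L)^{q/(s-q)}$, which yields \eqref{main}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

In case ii) we first replace $u_0$ by $T_\ell(u_0)$. This map is still in $W^{1,r}$, and the class $u_0+W_0^{1,p}$ is unchanged. So in that case we may assume $|u_0^\alpha|\le\ell$ in $\Omega$.

For $\epsilon\in(0,1)$ let
\[
A_\epsilon(\xi):=A(\xi)+\epsilon\Phi_{q-1}(\xi)=A(\xi)+\epsilon\jb{\xi}^{q-2}\xi.
\]
By \eqref{Phi} and the symmetry of $D\Phi_{q-1}$, every $A_\epsilon$ satisfies \eqref{ell}--\eqref{skew} with the constants $m$ and $M+q$.

\subsection{Approximate solutions}
Apply \eqref{coer} to $A$, and also to $\Phi_{q-1}$, which satisfies \eqref{ell}--\eqref{skew} with $q$ in place of $p$. As $r\ge q$, we obtain
\begin{equation}\label{coereps}
A_\epsilon(\xi)\cdot(\xi-\zeta)\ge c|\xi-\zeta|^p+c\epsilon|\xi-\zeta|^q-C\jb{\zeta}^r,
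\end{equation}
with $c,C>0$ independent of $\epsilon$. The Browder--Minty theorem \cite[Theorem 26.A]{Zei} states that a continuous, monotone, coercive map from a real separable reflexive Banach space to its dual is onto. The map $v\mapsto-\operatorname{div}A_\epsilon(Du_0+Dv)$ on $W_0^{1,q}(\Omega;\R^N)$ has these three properties, by \eqref{size}, \eqref{mono} and \eqref{coereps} respectively. Hence there is $u_\epsilon\in u_0+W_0^{1,q}(\Omega;\R^N)$ with
\begin{equation}\label{weakeps}
\int_\Omega A_\epsilon(Du_\epsilon)\cdot D\varphi\,dx=0\qquad\text{for all }\varphi\in W_0^{1,q}(\Omega;\R^N).
\end{equation}

\subsection{Uniform estimates}
Take $\varphi=u_\epsilon-u_0$ in \eqref{weakeps}. By \eqref{coereps}, $u_\epsilon-u_0$ is bounded in $W_0^{1,p}$.

In case ii) we also use the maximum principle, as in \cite{BCSV}. Take $\varphi=u_\epsilon-T_\ell(u_\epsilon)$, which lies in $W_0^{1,q}$ because $|\varphi^\alpha|\le|u_\epsilon^\alpha-u_0^\alpha|$. We have $D\varphi^\alpha=Du_\epsilon^\alpha$ on $\{|u_\epsilon^\alpha|>\ell\}$ and $D\varphi^\alpha=0$ elsewhere. So \eqref{sign} and \eqref{weakeps} give $\epsilon\int_\Omega\jb{Du_\epsilon}^{q-2}|D\varphi|^2\,dx\le0$. Thus $\varphi=0$, that is, $|u_\epsilon^\alpha|\le\ell$.

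In either case Theorem~\ref{T2} applies to $A_\epsilon$ and $u_\epsilon$, with a bound independent of $\epsilon$. Together with \eqref{nu}, it shows that $Du_\epsilon$ is bounded in $L^q_\loc$ and in $W^{1,\nu}_\loc$.

\subsection{Passage to the limit}
By weak compactness, Rellich's theorem and a diagonal argument, there are a sequence $\epsilon\to0$ and a map $u\in(u_0+W_0^{1,p})\cap W^{1,q}_\loc$ such that $u_\epsilon\rightharpoonup u$ in $W^{1,p}$ and $Du_\epsilon\to Du$ almost everywhere. Then $A_\epsilon(Du_\epsilon)\to A(Du)$ almost everywhere. By \eqref{size} this sequence is bounded in $L^{q/(q-1)}_\loc$, so it also converges weakly in that space. Letting $\epsilon\to0$ in \eqref{weakeps} for compactly supported $\varphi\in W^{1,q}$ gives \eqref{weak}.\qed

\end{document}
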